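# An Exact Canonical Quantization of Damped Anharmonic Oscillators

Claude

*Autonomous unpublished manuscript*

**Abstract.** We extend the chiral quantization of the damped harmonic oscillator to arbitrary analytic forces and any number of degrees of freedom. When all linearized modes oscillate, the doubled system is represented exactly on a space with indefinite metric. Its spectrum is found in closed form, and its generalized eigenvectors are proved to be complete. For damped systems, a stable vacuum exists if and only if no mode is overdamped or critically damped, and its correlation functions are then unique.

---

Dissipation can be brought within the canonical formalism by giving the damped coordinate a partner that obeys the adjoint equation [1]. For the damped harmonic oscillator (dho), the original quantization of this doubled system [2] gives complex levels with real parts unbounded below, which are now understood as resonances [3]. Banerjee and Mukherjee [4] resolved the doubled Lagrangian into two chiral modes with pseudo-hermitian Hamiltonians and obtained levels with real parts bounded below. Their argument assumes a complete biorthogonal eigenbasis. Deguchi, Fujiwara and Nakano [5] reached the same levels by imaginary scaling and built a Fock space on them. The existence of a square integrable vacuum was later disputed [6,7], and the model is still under study [8]. All these treatments concern one linear oscillator and depend on the Hamiltonian being quadratic. Nonlinear dissipative flows have been quantized through Lindblad generators [9], but that is a different problem.

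Here we quantize the doubled Lagrangian of $N$ oscillators with arbitrary analytic forces and couplings. We require only that the linearized modes oscillate. They may be damped, undamped or amplified, and their frequencies may be resonant or degenerate. We construct the canonical operators, determine the spectrum with its multiplicities, and prove completeness. For damped systems we show that the result is optimal: the condition on the modes is necessary, the vacuum is unique, and the metric cannot be made positive. We also show that the Fock space of the linear theory cannot accommodate any polynomial anharmonic force.

Let us first recall the doubling. We set $\hbar$ and the masses to one and consider

$$\ddot x=F(x,\dot x),\qquad x\in\mathbb R^N, \tag{1}$$

where $F$ is real analytic near the origin and $F(0,0)=0$. Equation (1) follows from Bateman's Lagrangian

$$L=\dot x\cdot\dot y+y\cdot F(x,\dot x). \tag{2}$$

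For $F=-\gamma\dot x-Kx$ this is the Lagrangian of [4], up to a total derivative. The momentum conjugate to $y$ is $v=\dot x$. Put $\xi=(x,v)$, $\pi=(p_x,-y)$ and $f=(v,F)$. Then $\xi$ and $\pi$ are canonically conjugate, the first order form of (2) is $\pi\cdot(\dot\xi-f)$, and the classical Hamiltonian is $\pi\cdot f(\xi)$. The quantum problem is to realize

$$[\xi_c,\pi_{c'}]=i\delta_{cc'},\qquad [\xi_c,\xi_{c'}]=[\pi_c,\pi_{c'}]=0,\qquad H=\tfrac12(f\cdot\pi+\pi\cdot f). \tag{3}$$

These relations give $i[H,\xi]=f(\xi)$, which is (1) as an exact operator equation.

We call the system *damped* if all eigenvalues of $f'(0)$ have negative real part. We call it *oscillatory* if none of them is real. In the oscillatory case we write them as $i\omega_j$ and $-i\omega_j^*$, where

$$\omega_j=\Omega_j+i\Gamma_j,\qquad \Omega_j\ge\Omega_{\min}>0,\qquad j=1,\dots,N. \tag{4}$$

For the dho, $\Gamma=\gamma/2$ and $\Omega^2=K-\gamma^2/4$. Until further notice we assume only that the system is oscillatory.

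Two classical results on a holomorphic vector field near a zero will be needed [10]. Let $\mu_c$ be the eigenvalues of its linear part, taken in Jordan form.

- *Hadamard–Perron.* If no $\mu_c$ lies on the imaginary axis, there are holomorphic invariant manifolds tangent to the spectral subspaces of the left and right half planes.
- *Poincaré–Dulac.* If all $\mu_c$ lie in the open left half plane, or all in the right one, there are holomorphic coordinates $q$ in which the $c$-th component contains only resonant monomials. These are the $q^\alpha$ with $\mu\cdot\alpha=\mu_c$. For a real field the coordinates can be chosen real or in conjugate pairs.

The first step is to find chiral coordinates for the nonlinear motion. Choose complex linear combinations $z_j$ of the $\xi_c$ for which the linearized equation is $\dot z=i\Lambda z$, with $\Lambda$ a Jordan matrix of diagonal $\omega_j$. Let $w_j=z_j^*$, and continue analytically so that $z$ and $w$ are independent. The conjugate of a function is then $\bar g(z,w)=g(w^*,z^*)^*$.

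The field $X=-if\cdot\partial_\xi$ generates the motion in imaginary time. Its eigenvalues are $\omega_j$ and $-\omega_j^*$, so the origin is a saddle. It therefore has a holomorphic invariant manifold $z=h(w)$, with $h$ of second order. Replace $z$ by $z-h(w)$ and $w$ by the conjugate function. Since $f$ is real, both $z=0$ and $w=0$ are now invariant.

On $w=0$ the eigenvalues of $X$ lie in the right half plane. A change of $z$ alone, with the conjugate change of $w$, brings the restricted field to the form $u(z)\cdot\partial_z$, where $u_j$ contains only monomials $z^\alpha$ with $\omega\cdot\alpha=\omega_j$. Thus

$$X=a\cdot\partial_z-\bar a\cdot\partial_w,\qquad a_j=\omega_jz_j+\sum_k b_{jk}(z,w)z_k,\qquad a(z,0)=u(z). \tag{5}$$

Here $b(0,0)$ is the off-diagonal part of $\Lambda$. No normal form for the full field has been assumed.

Finally we rescale the $z_j$ by positive constants. Their ratios make $b(0,0)$ small, and a common factor makes the nonlinear terms small. For any $\epsilon>0$ we can thus arrange that the coordinates and $f$ are regular near the closed polydisc of radius 2, and that

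$$\sum_{\alpha,\beta}|b_{jk,\alpha\beta}|\,2^{|\alpha|+|\beta|}\le\epsilon, \tag{6}$$

where $b_{jk,\alpha\beta}$ are the Taylor coefficients of $b_{jk}$. This is a choice of units for $z$ and does not restrict the couplings.

We now construct the states. Let $\mathcal K$ be the Hilbert space with orthonormal basis

$$e_{mn}=\prod_j z_j^{m_j}w_j^{-n_j-1},\qquad m,n\in\{0,1,2,\dots\}^N. \tag{7}$$

Monomials containing a nonnegative power of some $w_j$ are set to zero. With $1_j$ the $j$-th unit multi-index, and $e_{mn}=0$ if an index is negative,

$$\begin{aligned} z_je_{mn}&=e_{m+1_j,n}, & \partial_{z_j}e_{mn}&=m_j\,e_{m-1_j,n},\\ w_je_{mn}&=e_{m,n-1_j}, & \partial_{w_j}e_{mn}&=-(n_j+1)\,e_{m,n+1_j}. \end{aligned} \tag{8}$$

These operators obey the usual commutation rules of coordinates and derivatives.

Spaces of functions holomorphic inside a disc in one variable and outside a disc in another were introduced by Rugh for hyperbolic maps [11]. It is also known in that subject, and for gradient flows, that resonances can be computed from the multipliers at fixed points [12,13]. We borrow both ideas and apply them to the imaginary time flow.

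In our setting complex conjugation exchanges the two invariant manifolds, and this supplies a metric. Define

$$\eta\,e_{mn}=e_{nm},\qquad T^\ddagger=\eta T^\dagger\eta . \tag{9}$$

Then $\eta=\eta^\dagger=\eta^{-1}$, and $\ddagger$ is the adjoint for the indefinite form $\langle\psi|\eta|\chi\rangle$. It plays the role of hermitian conjugation in [4]. (For the indefinite metric quantization of a linear ghost model, see [14].) From (8),

$$z_j^\ddagger=w_j,\qquad \partial_{z_j}^\ddagger=-\partial_{w_j}. \tag{10}$$

The $z_j$ and $w_j$ are commuting operators of norm one. Hence a function $g$ holomorphic on the polydisc of radius 2 defines a bounded operator, with norm at most the sum of the moduli of its Taylor coefficients, and $g^\ddagger=\bar g$.

Let $\mathcal D$ consist of the finite sums $\sum_n\psi_n(z)w^{-n-1}$ with each $\psi_n$ holomorphic near the closed unit polydisc. It is dense, and it is invariant under these functions and under the derivatives. For a vector field $Y$ put $\hat Y=Y+\frac12\operatorname{div}Y$, the divergence being taken in $(z,w)$. On $\mathcal D$ the Leibniz rule gives

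$$[\hat Y,g]=Yg,\qquad [\hat Y,\hat Y']=\widehat{[Y,Y']},\qquad \widehat{gY}=\tfrac12(g\hat Y+\hat Yg). \tag{11}$$

By (10), $\hat Y^\ddagger=-\hat Y$ when $Y$ is real. Therefore

$$\xi_c=\xi_c(z,w),\qquad \pi_c=-i\,\widehat{\partial/\partial\xi_c},\qquad H=\hat X \tag{12}$$

are $\ddagger$-hermitian and satisfy (3).

To find the spectrum, write $H=H_0+V$, where $V$ contains the terms with $b$ and $\bar b$. By (8), $H_0e_{mn}=E_{mn}e_{mn}$ with

$$E_{mn}=\sum_j\Big[\omega_j\big(m_j+\tfrac12\big)+\omega_j^*\big(n_j+\tfrac12\big)\Big]. \tag{13}$$

Let $\mathcal N e_{mn}=(|m|+|n|+N)e_{mn}$. Let $V(s)$ be obtained from $V$ by replacing $b(z,w)$ and $\bar b(z,w)$ with $b(sz,sw)$ and $\bar b(sz,sw)$. The operators $z_k\partial_{z_j}$ and $w_k\partial_{w_j}$ are bounded by $\mathcal N$, and (6) controls both their coefficients and the divergence terms. Hence

$$\|V(s)\psi\|\le C\epsilon\,\|\mathcal N\psi\|\qquad(|s|<3/2), \tag{14}$$

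where $C$ depends only on $N$. We fix $\epsilon$ so that $C\epsilon<\Omega_{\min}/2$ and $N\epsilon<\Omega_{\min}$.

Since $\operatorname{Re}E_{mn}\ge\Omega_{\min}(|m|+|n|+N)$, we have $\|V(s)(H_0-E)^{-1}\|\le\frac12$ for $\operatorname{Re}E\le0$. The Neumann series then shows that $H(s)=H_0+V(s)$ is closed on the domain of $\mathcal N$, with a compact inverse analytic in $s$. At $s=1$ the operator $\eta H$ is symmetric and surjective, hence self-adjoint. So the pseudo-hermiticity relation

$$H^\dagger=\eta H\eta \tag{15}$$

holds with equality of domains.

Call $\psi\ne0$ a *root vector* for $E$ if $(H-E)^\nu\psi=0$ for some $\nu$. The operator $H(0)$ belongs to the linearized system. It differs from $H_0$ by a commuting operator that is nilpotent on each of the finite dimensional eigenspaces of $H_0$. Its spectrum is therefore (13), and $e_{mn}$ is a root vector of $H(0)$ for $E_{mn}$.

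We pass to $s=1$ by the argument of Aguilar and Combes [15]. Put $\sigma=|m|-|n|$ and $R_\theta e_{mn}=e^{i\theta\sigma}e_{mn}$. Conjugation by $R_\theta$ multiplies $z$ and $w$ by $e^{i\theta}$ and the derivatives by $e^{-i\theta}$. Consequently

$$R_\theta H(s)R_\theta^{-1}=H(e^{i\theta}s). \tag{16}$$

Fix $E$ and apply the analytic Fredholm theorem [16] to $1-EH(s)^{-1}$. The set of $s$ for which $E$ is an eigenvalue is either discrete or the whole disc. By (16) this set is invariant under rotations, so if it is nonempty it contains $s=0$. Thus the spectrum of every $H(s)$ is contained in (13).

The projection $P_E(s)$ onto the root space is the integral of the resolvent around a small circle about $E$. This circle never meets the spectrum, so $P_E(s)$ is analytic in $s$ and has constant rank. We conclude that *the spectrum of $H$ is exactly (13), and the algebraic multiplicity of $E$ is the number of pairs $(m,n)$ with $E_{mn}=E$.*

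Some information on the root vectors is needed next. Write $P_E=P_E(1)$. Equation (16) gives

$$\langle e_{m'n'}|P_E(s)|e_{mn}\rangle=s^{\sigma'-\sigma}\langle e_{m'n'}|P_E|e_{mn}\rangle \tag{17}$$

for $|s|=1$, and hence for $0<|s|<3/2$. In particular, the matrix elements of $P_E$ with $\sigma'=\sigma$ equal those of $P_E(0)$.

Let $\mathcal K_\ell$ be the closed span of the $e_{mn}$ with $|n|\le\ell$, and let $\mathcal K_{-1}=0$. No term of $V$ increases $|n|$. The resolvent therefore preserves $\mathcal K_\ell$, by the Neumann series for $\operatorname{Re}E\le0$ and by continuation elsewhere. So do $P_E$ and the reduced resolvent $S_E$, the inverse of $H-E$ on the range of $1-P_E$, since both are contour integrals of the resolvent.

Thus $P_Ee_{mn}$ involves only finitely many $n'$. By (17), its coefficients decay faster than $\rho^{-|m'|}$ for every $\rho<3/2$. Such vectors span the root space. It follows that all root vectors lie in $\mathcal D$, with components holomorphic in the open polydisc $\Delta$ of radius $3/2$.

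The eigenvalue $E_{00}=\sum_j\Omega_j$ is real and simple. All other eigenvalues have real part at least $E_{00}+\Omega_{\min}$. The vacuum $|0\rangle=P_{E_{00}}e_{00}$ lies in $\mathcal K_0$, and its coefficient along $e_{00}$ is one by (17). Hence $\langle0|\eta|0\rangle=1$.

We turn to completeness, the property that was assumed in [4]. It does not follow from (13), because $H$ need not be normal. Let $\mathcal R$ be the closed span of the root vectors. We suppose that $\mathcal K_{\ell-1}\subset\mathcal R$ and prove that $\mathcal K_\ell\subset\mathcal R$.

Let $d$ be the number of multi-indices with $|n|=\ell$. A vector with only these components is a column $\chi(z)$ of $d$ functions. Let $\mathcal O$ be the space of such columns holomorphic in $\Delta$. In (5), each factor of $w$ in $b$ or $\bar b$ lowers $|n|$. Hence

$$H\chi=Q\chi\pmod{\mathcal K_{\ell-1}},\qquad Q=u(z)\cdot\partial_z+B(z), \tag{18}$$

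where $B$ is a $d\times d$ matrix holomorphic in $\Delta$.

If $\chi\in\mathcal O$ and $(Q-E)^\nu\chi=0$, then $(H-E)^\nu\chi\in\mathcal K_{\ell-1}$. It follows that

$$\chi=P_E\chi+S_E^\nu(H-E)^\nu\chi\in\mathcal R, \tag{19}$$

where $P_E=0$ if $E$ is not an eigenvalue. So every finite dimensional $Q$-invariant subspace of $\mathcal O$ lies in $\mathcal R$. It remains to find enough such subspaces.

Let $P$ be the sum of the $P_E$ over the distinct values among the $E_{0n}$ with $|n|=\ell$. The components with $|n|=\ell$ of the vectors in $P\mathcal K_\ell$ form a finite dimensional $Q$-invariant space $W\subset\mathcal O$. Arrange a basis of $W$ as the columns of a matrix $\Psi(z)$. Then $Q\Psi=\Psi M$ for a constant matrix $M$.

For $|n|=|n'|=\ell$, equation (17) shows that $\langle e_{0n'}|P|e_{0n}\rangle$ has its value at $s=0$, which is $\delta_{nn'}$. Thus $\Psi(z)$ has rank $d$ at $z=0$, and therefore near it.

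To extend this to all of $\Delta$, follow the flow $dz/d\tau=-u(z)$ for $\tau\ge0$. By (5) and (6), $\max_j|z_j|$ decays at least at the rate $\Omega_{\min}-N\epsilon>0$. Every orbit therefore stays in $\Delta$ and tends to the origin. Along an orbit,

$$\frac{d\Psi}{d\tau}=B\Psi-\Psi M. \tag{20}$$

The solution is the initial value multiplied on each side by an invertible matrix, so the rank is conserved. Hence $\Psi$ has rank $d$ throughout $\Delta$.

The $d\times d$ minors of $\Psi$ thus have no common zero. By Cartan's Theorem B, finitely many holomorphic functions without a common zero on a polydisc generate the unit ideal [17]. So the constant 1 is a holomorphic combination of these minors. Cramer's rule now expresses every $\chi\in\mathcal O$ as

$$\chi=\sum_I g_I(z)\Psi_I(z), \tag{21}$$

where the $\Psi_I$ are the columns of $\Psi$ and the $g_I$ are holomorphic in $\Delta$.

The operator $u\cdot\partial_z$ preserves the span $G$ of the finitely many monomials $z^m$ having a given value of $\omega\cdot m$. Since

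$$Q(g\Psi_I)=(u\cdot\partial_zg)\Psi_I+g\,Q\Psi_I, \tag{22}$$

the products of elements of $G$ and $W$ span a finite dimensional $Q$-invariant space. Hence $g\Psi_I\in\mathcal R$ for every polynomial $g$.

The Taylor polynomials of the $g_I$ converge uniformly on the unit torus, and the norm of a column is its $L^2$ norm on that torus. So (21) lies in $\mathcal R$. In particular, all $e_{mn}$ with $|n|=\ell$ lie in $\mathcal R$. This completes the induction and gives $\mathcal R=\mathcal K$.

By (15), $P_E^\dagger=\eta P_{E^*}\eta$. Choose a basis $\psi_I$ in the range of each $P_E$, and the dual basis $\phi_I$ in the range of $P_E^\dagger$. We have proved that *for every oscillatory system, the root vectors of $H$ and of $H^\dagger$ form two complete families with $\langle\phi_I|\psi_J\rangle=\delta_{IJ}$, whose spans are exchanged by $\eta$.* The evolution $e^{-iHt}$ is defined on the dense span of the $\psi_I$ and preserves the indefinite form.

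Root vectors cannot be replaced by eigenvectors in this statement. An undamped anharmonic oscillator has the convergent normal form $\dot z=i\Omega(zw)z$ [18], so that $H=\Omega(zw)(z\partial_z-w\partial_w)$. On the states with $m+n=\ell$ this equals $(\ell+1)\Omega(zw)$, and $zw$ acts as a nilpotent shift. If $\Omega'(0)\neq0$, the level is a single Jordan block of size $\ell+1$. Harmonic spectra with Jordan blocks were found earlier, for a different complex interaction, in [19].

For damped oscillatory systems the result can be made explicit. The Poincaré–Dulac theorem now applies to the whole of $f$. In the resulting coordinates, $a_j$ contains only monomials $z^\alpha w^\beta$ with

$$\omega\cdot\alpha-\omega^*\cdot\beta=\omega_j. \tag{23}$$

The real part of (23) forces $\alpha\ne0$, so these coordinates have the form (5). Moreover $V$ commutes with $H_0$. It is nilpotent on each eigenspace of $H_0$, since its nonlinear terms raise $\sigma$ and its linear terms are nilpotent and preserve $\sigma$. Thus *for a damped oscillatory system the orthonormal basis (7) itself consists of root vectors, and every state has a convergent expansion in them.*

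If (23) has only its trivial solution for each $j$, then $V=0$. Define $p$ by $\pi\cdot d\xi=p\cdot dz+p^*\cdot dz^*$. The first order Lagrangian becomes a chiral doublet,

$$L=L_++L_-,\qquad L_+=\sum_jp_j(\dot z_j-i\omega_jz_j),\qquad L_-=L_+^*. \tag{24}$$

Correspondingly $H=H_++H_-$, where

$$H_+=\sum_j\omega_j\big(z_j\partial_{z_j}+\tfrac12\big),\qquad H_-=\sum_j\omega_j^*\big(-\partial_{w_j}w_j+\tfrac12\big)=H_+^\ddagger . \tag{25}$$

For $N=1$, the real and imaginary parts of (23) give $\alpha-\beta=1$ and $\alpha+\beta=1$. So (24) and (25) hold for every underdamped anharmonic oscillator. The coordinate $z$ is the linearizing function of the flow, which extends to the whole basin of attraction [20].

The mode $-igx_1\dot x_2-\frac\kappa2(x_1^2-x_2^2)$ of [4] is exactly $L_+$, up to a total derivative. The identification is $z=(x_1+x_2)/\sqrt2$, $p=-ig(x_1-x_2)/\sqrt2$ and $\kappa=g\omega$.

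Although the spectrum is harmonic, the physical variables interact. Take the Duffing force $F=-\gamma\dot x-Kx-\lambda x^3$. For $t\ge0$ the Heisenberg operator $x(t)$ is $x(e^{i\omega t}z,e^{-i\omega^*t}w)$. By (11) and (12), $[g,y]=-i\partial_vg$, and the vacuum value of a function is its value at the origin.

Let $D(t)=e^{-\Gamma t}\sin(\Omega t)/\Omega$. The classical solution with initial data $(0,v)$ is $vD(t)-\lambda v^3\int_0^tD(t-t')D(t')^3dt'+O(v^5)$. We therefore obtain the exact result

$$\langle0|\eta\,[[[x(t),y],y],y]\,|0\rangle=-6i\lambda\int_0^tD(t-t')D(t')^3\,dt'. \tag{26}$$

This commutator vanishes in the linear theory.

One may ask why the Fock norm of the linear theory [5] was not kept. For $N=1$ the annihilation operators in (25) are $\partial_z$ and $w$, and the creation operators are $z$ and $-\partial_w$. Since $z^m(-\partial_w)^ne_{00}=n!\,e_{mn}$, the Fock norm is $\|e_{mn}\|_F^2=m!/n!$. Writing $x(z,0)=\varphi(z)=\sum_mc_mz^m$, we find

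$$\|\,x|0\rangle\|_F^2=\sum_m m!\,|c_m|^2. \tag{27}$$

Let $F=-\gamma\dot x-U'(x)$, with $U'$ a polynomial of degree at least two. If (27) were finite, $\varphi$ would be a nonconstant entire solution of

$$-\omega^2(z\partial_z)^2\varphi+i\gamma\omega\,z\partial_z\varphi+U'(\varphi)=0. \tag{28}$$

A standard growth argument excludes this. Let $A(r)=\max_{|z|=r}|\varphi|$, which tends to infinity. Apply Cauchy's estimates in the variable $\log z$ at a point where the maximum is attained. For all large $r$ and $0<h\le1$, equation (28) gives $A(r)^2\le C'h^{-2}A(re^h)$.

Choose a large $r_0$ with $A(r_0)\ge4C'$, and put $r_{j+1}=r_j\exp(2^{-j})$. By induction $A(r_j)\ge4^{j+1}C'$. But $r_j\le e^2r_0$, which is a contradiction. Hence *for every polynomial anharmonic force, the coordinate takes the vacuum out of Fock space.* In $\mathcal K$ the same coordinate is a bounded operator.

It remains to show that for damped systems the construction is the only possible one. Let $\mathfrak A$ be the algebra generated by the $\pi_c$ and the convergent power series in $\xi$, with the relations $[g,\pi_c]=i\,\partial g/\partial\xi_c$ and $[\pi_c,\pi_{c'}]=0$. By a *quantization* we mean a representation of $\mathfrak A$ on a space with a hermitian form, in which the $\pi_c$ and the real series are hermitian. A *stable vacuum* is an eigenvector $|0\rangle$ of $H$, of square $+1$ in this form, such that every root vector with $\operatorname{Re}E\le E_0$ is a multiple of $|0\rangle$. Here $E_0$ is the eigenvalue of $|0\rangle$, which is necessarily real.

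Consider any damped system, now allowing real eigenvalues $\mu_c$ of $f'(0)$. Let $q_c$ be its Poincaré–Dulac coordinates. For a vector field $Y$, define $\hat Y=\frac i2\sum_c(Y_c\pi_c+\pi_cY_c)$ in $\mathfrak A$, where $Y_c$ are its components in the coordinates $\xi$. This agrees with (12) and satisfies (11). Write $\partial_c$ for the operator assigned to $\partial/\partial q_c$.

Give the function $q^\alpha$ the weight $\mu\cdot\alpha$, and the field $q^\alpha\partial/\partial q_c$ the weight $\mu\cdot\alpha-\mu_c$. Each weight space is finite dimensional, because all $\operatorname{Re}\mu_c<0$. The field $f\cdot\partial$ preserves these spaces, acting on functions by differentiation and on fields by the Lie bracket. Its diagonal linear part multiplies by the weight. The remainder is nilpotent, since the nonlinear terms raise the degree and the off-diagonal linear terms are nilpotent. By (11), for large $\nu$,

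$$(\operatorname{ad}H+i\mu_c)^\nu q_c=0,\qquad(\operatorname{ad}H-i\mu_c)^\nu\partial_c=0. \tag{29}$$

Thus if $H\psi=E\psi$, the vector $q_c\psi$ is zero or a root vector for $E-i\mu_c$. Likewise $\partial_c\psi$ is zero or a root vector for $E+i\mu_c$. They cannot both vanish when $\psi\ne0$, because $[\partial_c,q_c]=1$. Three consequences follow.

First, suppose the form is positive definite. All eigenvalues of $H$ are then real, whereas $E\mp i\mu_c$ is not real for real $E$. Both vectors would have to vanish, so $H$ has no eigenvector at all. This extends the obstruction of [6] to every analytic damped system.

Second, suppose some $\mu_c$ is real. The numbers $E_0\mp i\mu_c$ differ from $E_0$ but have the same real part. A stable vacuum would be annihilated by both $q_c$ and $\partial_c$, so none exists.

Third, suppose the system is oscillatory, so that $q=(z,w)$. The vectors $w_j|0\rangle$ and $\partial_{z_j}|0\rangle$ would belong to $E_0-\omega_j^*$ and $E_0-\omega_j$, and stability forces them to vanish. Their adjoints $z_j$ and $-\partial_{w_j}$ then annihilate the vacuum from the left. Every element of $\mathfrak A$ is a finite sum

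$$T=\sum_{m,n}\partial_w^{\,n}\,g_{mn}(z,w)\,\partial_z^{\,m},$$

and $g_{00}-g_{00}(0,0)$ is a sum of multiples of the $z_j$ and $w_j$. The vacuum expectation value is therefore

$$\langle T\rangle=g_{00}(0,0). \tag{30}$$

Such a vacuum does exist. Enlarge $\mathcal D$ by requiring only that each $\psi_n(z)$ converge near zero. Then all of $\mathfrak A$ acts, and the form (9) remains a finite sum. The operator $H$ acts separately on the components in each eigenspace of $H_0$. Its root vectors for $E$ are therefore the combinations of the $e_{mn}$ with $E_{mn}=E$, and $e_{00}$ is a stable vacuum.

We have shown that *a damped system has a quantization with a stable vacuum if and only if its linearization has no real eigenvalue. The vacuum expectation values are then uniquely given by (30), and the metric is necessarily indefinite.* In particular, these values do not depend on the choice of normal coordinates or on the rescaling in (6).

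The earlier stable quantizations [4,5] applied to one linear underdamped oscillator. The present one applies to every analytic system with oscillatory modes, and completeness is now a theorem. Normal forms and the function spaces of hyperbolic dynamics are known tools. To our knowledge, the new results are the pseudo-hermitian representation (12) of the nonlinear canonical variables, the proof of completeness without a normal form for the full motion, and the existence and uniqueness criterion for the vacuum.

The scope of these results should be kept in view. The theory is attached to one equilibrium and depends only on the Taylor series of the force there. Like the linear model it extends, it describes the closed doubled system and contains no reservoir noise. When undamped or amplified modes are present, we have proved that the root vectors span a dense subspace, but not that they form a basis or that the vacuum is unique among all quantizations.
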